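\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\Q{{\mathbb Q}}
\def\bH{{\mathbb H}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cK{{\mathcal K}}
\def\hH{{H\!H}}
\def\er{{\mathsf e}}
\def\mk{{\mathsf m}}
\def\dv{{\rm div}}
\newcommand{\stat}[2]{\vspace{3mm}\noindent{\bf #1.} {\sl #2}\vspace{3mm}\par}
\newcommand{\pf}[1]{\noindent{\bf #1.}}
\newcommand{\eop}{\hfill$\square$\vspace{3mm}\par}

\title{Vanishing and Nilpotence of the Rational String Bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the rational string bracket of a 1-connected closed manifold is zero if and only if its cohomology algebra is generated by one element. For manifolds with a pure Sullivan model we determine when the string Lie algebra is nilpotent: it is either nilpotent or has $\mathfrak{sl}_2$ as a subquotient, and an explicit rank decides between the two. Nilpotent string Lie algebras of arbitrarily large class occur.
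\end{abstract}

\vspace{5mm}\noindent{\bf AMS Classification} : 55P50, 55P62, 16E40, 17B66

\vspace{2mm}\noindent{\bf Key words} : String bracket, free loop space, pure Sullivan model, polyvector fields, nilpotent Lie algebra.

\section{Introduction and preliminaries}

Throughout, $M$ is a 1-connected closed oriented manifold of dimension $m>0$, $LM$ is its free loop space, and coefficients are rational. Chas and Sullivan \cite{CS} defined a graded Lie bracket of degree $2-m$ on
$$\cH=H_*(LM\times_{S^1}ES^1)\,,$$
the {\sl string bracket}. It extends to all dimensions the Goldman bracket of curves on a surface.

F\'elix, Thomas and Vigu\'e-Poirrier \cite{FTV} described this bracket by means of Sullivan models. They showed that it vanishes when $H^*(M)$ is {\sl monogenic}, that is, generated by one element, and that $\cH$ is not nilpotent for a product of two odd spheres of the same dimension. Products of spheres are also treated in \cite{Ba}. Kuribayashi, Naito, Wakatsuki and Yamaguchi \cite{KNWY} reduced the bracket to the loop product for a large class of manifolds, and proved that $\cH$ is nilpotent for a 1-connected Lie group only in rank one. These computations raise two questions: for which manifolds is $\cH$ abelian, and for which is it nilpotent?

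We answer the first question in general.

\stat{Theorem A}{The string bracket of $M$ is zero if and only if $H^*(M)$ is monogenic.}

By the theorem of Vigu\'e-Poirrier and Sullivan \cite{VS}, the bracket is therefore nonzero exactly when the Betti numbers of $LM$ are unbounded. Theorem A comes from a lower bound on the lower central series $C^1\cH=\cH$, $C^{k+1}\cH=[\cH,C^k\cH]$.

\stat{Theorem B}{Let $r$ be the rank of the Hurewicz map $\pi_*(M)\otimes\Q\to H_*(M)$.

a) $C^r\cH\neq0$.

b) If the Hurewicz map is nonzero in some odd degree and $M$ is not a rational sphere, then ${\rm ad}\,a$ is not nilpotent for some $a\in\cH$.}

We answer the second question for {\sl pure} manifolds. These are the manifolds with a minimal model of the form
$$(\Q[x_1,\dots,x_n]\otimes\land(y_1,\dots,y_p),d)\,,\qquad dx_i=0\,,\quad dy_\alpha=f_\alpha(x)\,,$$
with the $x_i$ of even degree and the $y_\alpha$ of odd degree. They include the 1-connected compact homogeneous spaces and biquotients, and the elliptic manifolds with nonzero Euler characteristic. Introduce variables $u_1,\dots,u_p$, the field $K=\Q(u_1,\dots,u_p)$, and the {\sl potential}
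$$W=u_1f_1+\dots+u_pf_p\,.$$
Let $\iota$ be the dimension of the space of $K$-linear relations among $f_1,\dots,f_p$ in the algebra
$$K[x]\,\big/\,\big(\partial W/\partial x_i\,,\ x_if_\alpha\ ;\ 1\le i\le n,\ 1\le\alpha\le p\big)\,.$$
It is computed by linear algebra from the model, and Euler's identity gives $\iota\geq1$.

\stat{Theorem C}{Let $M$ be pure.

a) If $\iota=1$, then $\cH$ is nilpotent.

b) If $\iota\geq2$, then the even part of $\cH$ has $\mathfrak{sl}_2(\Q)$ as a subquotient. In particular $\cH$ is not solvable.}

Thus for pure manifolds solvability and nilpotence are equivalent. Both cases of Theorem C occur with a nonzero bracket.

\stat{Theorem D}{a) If $M$ is a compact homogeneous space with $\chi(M)\neq0$ and $H^*(M)$ is not monogenic, then $\cH$ is not solvable.

b) For every $n\geq2$ there is a pure manifold whose string Lie algebra is nilpotent and satisfies $C^n\cH\neq0$.}

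In the examples of b) the $f_\alpha$ span a linear system of projective hypersurfaces, and $\iota=1$ says that this system has maximal variation in moduli. We do not settle the nilpotence question for the non-pure manifolds whose spherical classes all have even degree.

The proof of Theorem C identifies the loop homology of a pure manifold with the Koszul homology of the partial derivatives of $W$. Such a description is familiar for the Hochschild cohomology of a complete intersection \cite{BR}. We obtain it, together with the operator $\Delta$, from the theorems of F\'elix and Thomas \cite{FT} and of Liao, Sti\'enon and Xu \cite{LSX}. The main step is then to show that, when $\iota=1$, the divergence free vector fields which kill $W$ act nilpotently.

\vspace{3mm} The text has two parts.

\vspace{3mm} Part 1 - Arbitrary manifolds

\vspace{1mm} 2. Preliminaries on the string bracket

3. Proofs of Theorems A and B

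\vspace{3mm} Part 2 - Pure manifolds

\vspace{1mm} 4. A polyvector field description of the loop homology

5. Vector fields which kill the potential

6. Proof of Theorem C

7. Examples and proof of Theorem D

\section{Preliminaries on the string bracket}

\subsection{The operations}

The loop homology $\bH=H_{*+m}(LM)$ is a Batalin-Vilkovisky algebra, with product $\bullet$, rotation operator $\Delta$ and loop bracket $\{-,-\}$ \cite{CS}. The Gysin sequence contains maps $\er:\bH\to\cH$ and $\mk:\cH\to\bH$ with
$${\rm Im}\,\mk={\rm Ker}\,\er\,,\qquad \mk\,\er=\Delta\,,\qquad [a,b]=(-1)^{|a|}\er(\mk a\bullet\mk b)\,.$$
Consequently, up to a fixed sign depending on conventions, $\mk$ is a morphism of Lie algebras from $\cH$ to $(\bH,\{-,-\})$. Its kernel is central, and
\begin{equation}\label{im}
{\rm Im}\,\Delta\subset{\rm Im}\,\mk\subset{\rm Ker}\,\Delta\,.
\end{equation}

Let $c:M\to LM$ be the inclusion of the constant loops. We regard $f\in H^*(M)$ as a class on $LM$ by evaluation at the base point. By \cite[Theorem A]{Ta},
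\begin{equation}\label{cap}
c_*(f\cap[M])\bullet z=\pm f\cap z\,,\qquad z\in\bH\,.
\end{equation}

\subsection{The models}

Let $A=(\land V,d)$ be the minimal model of $M$. A model of $LM$ is
$$\Omega=\bigoplus_{j\geq0}\Omega^j\,,\qquad\Omega^j=\land V\otimes\land^jsV\,.$$
Here $s$ is the derivation of degree $-1$ with $s(v)=sv$ and $s^2=0$, and $ds+sd=0$. A model of $LM\times_{S^1}ES^1$ is $(\Omega[t],d+ts)$ with $|t|=2$, and $\Delta$ is dual to $s$ \cite{VS,BV}. The maps from $LM$ to $LM\times_{S^1}ES^1$, from $M$ to $LM$ and from the based loop space to $LM$ are represented by setting $t=0$, $sV=0$ and $V=0$ respectively. The quotient $\land sV$ has zero differential.

The next lemma is a case of Goodwillie's localization theorem \cite{G}. We include the short proof.

\stat{Lemma 1}{If $f\in H^q(M)$ with $q<m$, there is $a_f\in\cH$ with $\mk a_f=c_*(f\cap[M])$.}

\pf{Proof} We must show that $\er c_*$ is zero in positive degrees. Dually, we show that an equivariant class of positive degree restricts to zero on $M$.

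The complex $\Omega[t]$ is the direct sum of the subcomplexes $\bigoplus_jt^j\Omega^{j+k}$, $k\in{\mathbb Z}$, and the restriction to $\land V$ vanishes on those with $k\neq0$. Filter $\bigoplus_jt^j\Omega^j$ by giving $t^j\omega$ the filtration degree $|\omega|+j$. The filtration is finite in each degree and the first differential is $ts$. The homology of $(\Omega,s)$ is $\Q$, so this subcomplex is acyclic in positive degrees. \eop

\section{Proofs of Theorems A and B}

\stat{Theorem 1}{Let $f_0,\dots,f_k\in H^*(M)$ be homogeneous, with $f_1,\dots,f_k$ of degree less than $m$. If $sf_0\,sf_1\cdots sf_k\neq0$ in $H^*(LM)$, then for some $b\in\cH$,
$$[a_{f_1},[a_{f_2},\dots,[a_{f_k},b]\dots]]\neq0\,.$$}

\pf{Proof} By (\ref{cap}), $\mk[a_f,b]=\pm\Delta(f\cap\mk b)$. For $\eta\in H^*(LM)$ this gives
$$\langle\eta,\mk[a_f,b]\rangle=\pm\langle f\,s\eta,\mk b\rangle\,.$$
We apply this formula $k$ times, starting with $\eta=f_0$, and take $b=\er z$. Since $\mk b=\Delta z$, and $s$ is a derivation of square zero, we get
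$$\langle f_0,\mk[a_{f_1},\dots,[a_{f_k},\er z]\dots]\rangle=\pm\langle sf_0\,sf_1\cdots sf_k,z\rangle\,.$$
The right side is nonzero for some $z$. \eop

\pf{Proof of Theorem B} The dual of the Hurewicz map sends the class of a cocycle of $\land^+V$ to its linear part. Choose homogeneous classes $f_0,\dots,f_{r-1}$ with independent linear parts $v_0,\dots,v_{r-1}$. If $M$ is a rational sphere then $r=1$ and there is nothing to prove. Otherwise the top class is decomposable by Poincar\'e duality, so each $f_i$ has degree less than $m$.

The class $sf_i$ restricts to $sv_i\in\land sV$. The product of the $sv_i$ is nonzero, and Theorem 1 gives a). If $f_i$ has odd degree, all powers of $sv_i$ are nonzero. Theorem 1, with all its classes equal to $f_i$, then shows that ${\rm ad}\,a_{f_i}$ is not nilpotent. \eop

\pf{Proof of Theorem A} If $H^*(M)$ is monogenic, the bracket is zero by \cite[Theorem 2]{FTV}. Conversely, if the bracket is zero, Theorem B gives $r=1$. Order a homogeneous basis of $V$ by degree. Its first element $x$ is a cocycle.

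If $|x|$ is odd, a second generator would be a cocycle because $\land^{\geq2}(x)=0$. Hence $A=\land(x)$.

If $|x|$ is even, there is a second generator $y$, since $H^*(M)$ is finite dimensional. As $r=1$, we may assume $dy=x^k$ with $k\geq2$. The cohomology $\Q[x]/x^k$ of $\land(x,y)$ vanishes in degrees greater than $|y|$. For a third generator $z$ we would thus have $dz=dw$ with $w\in\land(x,y)$, and the cocycle $z-w$ would give $r\geq2$. Hence $H^*(M)=\Q[x]/x^k$. \eop

\section{A polyvector field description of the loop homology}

\subsection{The complex of polyvector fields}

From now on $M$ is pure, with the notation of Section 1. The $f_\alpha$ belong to $(x)^2$, and their only common zero over $\overline\Q$ is the origin. Put $d_\alpha=|y_\alpha|+1$. By \cite[\S32]{FHT}, $p\geq n$ and $m=\sum|y_\alpha|-\sum(|x_i|-1)$. Therefore
$$\sigma:=\sum d_\alpha-\sum|x_i|=m+p-n>0\,.$$

Write $\xi_i=\partial/\partial x_i$ and $u_\alpha=\partial/\partial y_\alpha$ for the elements dual to $sx_i$ and $sy_\alpha$. The polyvector fields of $A$ form the algebra
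$$\cP=\bigoplus_j{\rm Hom}_A(\Omega^j,A)=R\otimes\land(\xi_1,\dots,\xi_n,y_1,\dots,y_p)\,,\qquad R=\Q[x,u]\,.$$
The Schouten bracket pairs $x_i$ with $\xi_i$ and $u_\alpha$ with $y_\alpha$. The derivation $d$ is the element $W$ of $\cP$, and the differential of $\cP$ is $\{W,-\}$.

We can read the same algebra in a second way. After changing the signs of the $y_\alpha$ if necessary, regard $y_\alpha$ as $\partial/\partial u_\alpha$. Then $\cP$ is the algebra of ordinary polyvector fields on the affine space ${\rm Spec}\,R$, with its Schouten bracket. Up to sign, the differential is contraction with $dW$. Thus $\cP$ is the Koszul complex on the generators of the Jacobian ideal
$$J=(\partial W/\partial x_i\,,\,f_\alpha)\subset R\,,\qquad\sqrt J=(x)\,.$$
The divergence
$$\dv=\sum_i\frac{\partial^2}{\partial x_i\partial\xi_i}+\sum_\alpha\frac{\partial^2}{\partial u_\alpha\partial y_\alpha}$$
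anticommutes with the differential and is a derivation of the bracket.

We denote the homology of $\cP$ by $\cK=\bigoplus_{k=0}^{n+p}\cK_k$, where $k$ is the number of factors $\xi_i$ and $y_\alpha$. It is a finitely generated $R$-module killed by $J$. The elements of $\cK_k$ have degree congruent to $k$ modulo 2, and
$$\{\cK_k,\cK_l\}\subset\cK_{k+l-1}\,,\qquad\dv\,\cK_k\subset\cK_{k-1}\,.$$

\subsection{The model}

\stat{Theorem 2}{There is an isomorphism of Gerstenhaber algebras $\bH\cong\cK$ under which $\Delta$ is $\dv$, up to sign.}

\pf{Proof} We use two published results.

(i) By \cite{FT}, $\bH\cong\hH^*(A;A)$ as Gerstenhaber algebras. Up to sign, $\Delta$ is the transpose of Connes' operator $B$, transported by the isomorphism
$$\hH^{*}(A;A)\cong\hH^{*-m}(A;A^\vee)$$
which comes from Poincar\'e duality. This is proved there with a Poincar\'e duality model of $M$, and passes to $A$ by the invariance of Hochschild cohomology \cite{FMT}.

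(ii) For a finite dimensional dg manifold, contraction with the square root of the Todd class followed by the Hochschild-Kostant-Rosenberg map is an isomorphism of Gerstenhaber algebras from the cohomology of polyvector fields to that of polydifferential operators. This was stated by Kontsevich \cite{K} and proved in \cite{LSX}. It is a statement over ${\mathbb R}$, which suffices since the maps below are defined over $\Q$.

The usual map from the Hochschild chains of $A$ to $\Omega$ is an $A$-linear quasi-isomorphism of semifree modules which carries $B$ to $s$. For a dg $A$-module $N$, put $\cP(N)=\bigoplus_j{\rm Hom}_A(\Omega^j,N)$. Each $\Omega^j$ is semifree of finite rank, so $\cP(-)$ preserves quasi-isomorphisms. When $H(N)$ is bounded above, only finitely many $j$ contribute to the cohomology in a given degree. We then have a natural isomorphism $H(\cP(N))\cong\hH^*(A;N)$. For $N=A$ it is the Hochschild-Kostant-Rosenberg map.

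For the flat connection given by the coordinates $x_i,y_\alpha$, the Atiyah cocycle of $A$ is the tensor of second derivatives of the $f_\alpha$. As a form with values in endomorphisms, it sends each $\partial/\partial x_i$ into the span of the $\partial/\partial y_\alpha$ and kills the latter. The supertraces of its positive powers vanish, so the Todd class is 1. By (ii), $\cK\cong\hH^*(A;A)$ as Gerstenhaber algebras.

It remains to identify $\Delta$. Put $S=\Q[x]$, and let
$$\check C=\Big(S\to\bigoplus_iS_{x_i}\to\dots\to S_{x_1\cdots x_n}\Big)$$
be the extended \v Cech complex. Its only cohomology is its last cokernel $E$. We have maps of dg $A$-modules
\begin{equation}\label{cech}
A\longleftarrow\check C\otimes_SA\longrightarrow(E\otimes_SA)[-n]\,.
\end{equation}
The first is a quasi-isomorphism because each $A[x_i^{-1}]$ is acyclic. The second is one because $A$ is a bounded complex of free $S$-modules.

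Let $\tau$ be the linear form on $E\otimes_SA$ which takes the coefficient of $(x_1\cdots x_n)^{-1}y_1\cdots y_p$. It kills all partial derivatives, hence all boundaries. The pairing $\tau(ea)$ identifies the last term of (\ref{cech}) with $A^\vee[-m]$. An isomorphism $A\simeq A^\vee[-m]$ in the derived category of $A$ is determined by the image of 1, which lies in a one-dimensional space. So (\ref{cech}) is the Poincar\'e duality isomorphism, up to a nonzero scalar.

The operators $\partial/\partial x_i$ and $\partial/\partial y_\alpha$ act on the three terms $N$ of (\ref{cech}) and commute with the two maps. The formula for $\dv$ thus defines compatible operators on the three complexes $\cP(N)$. On $\cP(A^\vee)=\bigoplus_j(\Omega^j)^\vee$, the operators $\partial/\partial\xi_i$ and $\partial/\partial u_\alpha$ are the transposes of multiplication by $sx_i$ and $sy_\alpha$. Since $\tau$ kills derivatives, integration by parts shows that $\dv$ is, up to sign, the transpose of $s=\sum_vsv\,\partial/\partial v$. We conclude by (i). \eop

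For ${\mathbb C}P^k$ we have $W=ux^{k+1}$. The algebra $\cK$ is generated by $x$, $u$ and $b=x\xi-(k+1)uy$, with relations $x^{k+1}=x^ku=x^kb=0$. This agrees with \cite[\S3.6]{FTV}.

\section{Vector fields which kill the potential}

\subsection{Restriction to $x=0$}

The 1-cycles of $\cP$ are the derivations $X$ of $R$ with $XW=0$. The bracket with such a cycle is the Lie derivative $L_X$.

A cycle $X$ preserves $J$. It also preserves $(x)$. Indeed, if $g\in(x)$ and $g^N\in J$, then $X^N(g^N)\equiv N!\,(Xg)^N$ modulo $(g)$, so $Xg\in(x)$. Hence $X$ induces a derivation $\bar X$ of $\Q[u]=R/(x)$. Boundaries have coefficients in $J$, so we obtain a morphism of Lie algebras
$$\cK_1\to{\rm Der}\,\Q[u]\,,\qquad X\mapsto\bar X\,.$$
We call $X$ {\sl vertical} if $\bar X=0$.

If $X=\sum a_i\,\partial/\partial x_i+\sum b_\alpha\,\partial/\partial u_\alpha$, the cycle condition reads
$$\sum a_i\,\partial W/\partial x_i+\sum b_\alpha f_\alpha=0\,,$$
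and the coefficients of $\bar X$ are the $b_\alpha(0,u)$. Clearing denominators, we see that
\begin{equation}\label{iota}
\iota\ \mbox{ is the dimension of the $K$-span of the fields }\bar X\,.
\end{equation}
One cycle always exists, the Euler field
$${\mathcal E}=\sum|x_i|\,x_i\frac{\partial}{\partial x_i}-\sum d_\alpha u_\alpha\frac{\partial}{\partial u_\alpha}\,,\qquad\dv\,{\mathcal E}=-\sigma\,.$$

\subsection{Vertical fields at a point}

Let $\kappa$ be an algebraically closed field of characteristic zero and let $u^0\in\kappa^p$. Denote by $({\mathcal O},\mathfrak n)$ the completion of $R\otimes\kappa$ at the point $(0,u^0)$. By flatness, $\widehat\cK=\cK\otimes_R{\mathcal O}$ is the homology of $\widehat\cP=\cP\otimes_R{\mathcal O}$.

The weight argument in the next proof goes back to K. Saito's work on isolated singularities \cite{Sa}.

\stat{Lemma 2}{Let $X$ be a vertical cycle with coefficients in $R\otimes\kappa$.

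a) The function $\dv X$ vanishes at $(0,u^0)$.

b) For every $t$, $L_X$ is nilpotent on $\widehat\cK/\mathfrak n^t\widehat\cK$.}

\pf{Proof} As $X$ is vertical, $X({\mathcal O})\subset(x){\mathcal O}$. In particular $X$ acts on the finite dimensional algebras ${\mathcal O}/\mathfrak n^t$. The Jordan decompositions on these algebras give a decomposition $X=X_s+X_n$ into commuting derivations of ${\mathcal O}$. On each quotient $X_s$ is a polynomial in $X$ without constant term. Therefore
$$X_sW=0\,,\qquad X_s({\mathcal O})\subset(x){\mathcal O}\,.$$

Choose formal coordinates which are eigenvectors of $X_s$. We have $W\in\mathfrak n^2$, and the Hessian of $W$ is invariant under $X_s$. By the splitting lemma we may take the coordinates $(z',z'')$ so that
$$W=q(z')+W'(z'')\,,\qquad q\mbox{ a nondegenerate quadratic form}\,,\quad W'\in(z'')^3\,.$$
Because $X_sW=0$, the successive substitutions which complete the square send each coordinate to an eigenvector with the same eigenvalue. So the new coordinates are still eigenvectors.

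We claim that $X_s$ kills the $z''$. If not, apply to the eigenvalues a $\Q$-linear map $\kappa\to\Q$ which does not vanish on all those of the $z''$. This gives rational weights for which every monomial of $W'$ has weight zero. Let $z_1$ be a variable among the $z''$ whose weight $\lambda\neq0$ has maximal absolute value.

If $W'$ contained a monomial $z_1^kz_j$, we would have $k\geq2$, and $z_j$ would have weight $-k\lambda$. This is impossible. Hence all partial derivatives of $W$ vanish on the $z_1$-axis. The ideal of this axis is prime and contains $J$, so it contains $(x)$. But $z_1$ is a nonzero multiple of $X_sz_1$, so $z_1\in(x){\mathcal O}$. This contradiction proves the claim.

Since $X$ vanishes at the point, the value of $\dv X$ there is the trace of its linear part. This is the sum of the eigenvalues of the $z'$. It is zero because $q$ is nondegenerate and invariant, which proves a).

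The partial derivatives of $q$ form a regular sequence generating $(z')$. Setting $z'=0$ and $\partial/\partial z'=0$ is therefore a quasi-isomorphism from $\widehat\cP$ to the Koszul complex of $W'$ over $\kappa[[z'']]$. It commutes with $L_{X_s}$, which is zero on the target. Thus $L_X=L_{X_n}$ on $\widehat\cK$.

The linear part of $X_n$ is nilpotent, so $L_{X_n}$ is nilpotent on $\widehat\cP/\mathfrak n^{t'}\widehat\cP$ for every $t'$. Let $Z$ be the module of cycles. By the Artin-Rees lemma, $Z\cap\mathfrak n^{t'}\widehat\cP\subset\mathfrak n^tZ$ for $t'$ large. This proves b). \eop

\subsection{Uniform nilpotence}

\stat{Theorem 3}{There is an integer $N$ such that $L_{X_1}\cdots L_{X_N}=0$ on $\cK$ for all vertical cycles $X_1,\dots,X_N$.}

\pf{Proof} The submodules $(x)^i\cK$ form a finite filtration of $\cK$ which is preserved by the $L_X$. It is enough to treat one quotient $G=(x)^i\cK/(x)^{i+1}\cK$. This is a finitely generated $\Q[u]$-module. The Lie algebra of vertical cycles acts on it $\Q[u]$-linearly, since $Xu_\alpha\in(x)$.

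Let $\mathfrak p$ be a prime ideal of $\Q[u]$, let $\kappa$ be an algebraic closure of its residue field, and let $u^0\in\kappa^p$ be the corresponding point. Then
$$G\otimes_{\Q[u]}\kappa=(x)^i\widehat\cK\,/\,\mathfrak n\,(x)^i\widehat\cK\,.$$
By the Artin-Rees lemma this is a subquotient of $\widehat\cK/\mathfrak n^t\widehat\cK$ for some $t$. By Lemma 2, every $\kappa$-linear combination of vertical cycles acts nilpotently on it. By Engel's theorem, all sufficiently long products of the $L_X$ vanish on $G_{\mathfrak p}/\mathfrak pG_{\mathfrak p}$. By linearity the same holds on $G_{\mathfrak p}/\mathfrak p^tG_{\mathfrak p}$, for each $t$.

Finally, by primary decomposition, $G$ embeds for large $t$ in the direct sum of the $G_{\mathfrak p}/\mathfrak p^tG_{\mathfrak p}$, where $\mathfrak p$ runs over its finitely many associated primes. \eop

\section{Proof of Theorem C}

We identify $\bH$ with $\cK$ by Theorem 2.

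\subsection{The case $\iota=1$}

If $p=1$, then $n\leq1$, $H^*(M)$ is monogenic and $\cH$ is abelian. So we assume $p\geq2$.

\stat{Lemma 3}{If $\iota=1$ and $p\geq2$, every $X\in\cK_1$ with $\dv X=0$ in $\cK_0$ is vertical.}

\pf{Proof} By (\ref{iota}), $\bar X=g\,\bar{\mathcal E}$ with $g\in K$. Both $gu_1$ and $gu_2$ are polynomials, so $g\in\Q[u]$. The cycle $X-g{\mathcal E}$ is vertical. By Lemma 2 a), its divergence vanishes on $x=0$. So does $\dv X$, which lies in $J$. Hence
$$0=\dv(g{\mathcal E})=-\sigma g-\sum d_\alpha u_\alpha\,\partial g/\partial u_\alpha\,.$$
The operator on the right multiplies each monomial by a strictly negative number. Therefore $g=0$. \eop

We also need the following fact. Results of this type are known for graded Lie algebras, see \cite{KMS}.

\stat{Lemma 4}{Let $\mathfrak g=\bigoplus_{i\in{\mathbb Z}}\mathfrak g_i$ be a graded Lie superalgebra and $P=P_0\oplus\dots\oplus P_w$ a graded module. If all products of $N$ elements of $\mathfrak g_0$ act as zero on $P$, then so do all products of $(2N+1)^{w+1}$ elements of $\mathfrak g$.}

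\pf{Proof} Let $e_i$ be the projection onto $P_i$. Call a {\sl word} an operator $g_l\cdots g_1e_i$, with $l\geq1$ and the $g_j$ homogeneous. It {\sl visits} the degrees $i$, $i+\deg g_1$, \dots, $i+\sum\deg g_j$. Let $I_r$ be the span of the words which visit a degree at most $r$. Then $I_{-1}=0$, $I_w$ is the algebra spanned by all words, and each $I_r$ is an ideal in it. It suffices to show that $I_r^{2N+1}\subset I_{r-1}$.

Consider a nonzero product of $2N+1$ words, each of which visits the degree $r$. Mark such a visit in the first word, the third word, and so on. Between the marks lie $N$ consecutive nonempty subwords, each of the form $Te_r$, with $T$ of degree zero in the augmentation ideal of $U\mathfrak g$. By the Poincar\'e-Birkhoff-Witt theorem,
$$T\in T_0+U\mathfrak g\cdot\mathfrak g_{<0}\,,$$
with $T_0$ in the augmentation ideal of $U\mathfrak g_0$. Thus $Te_r\equiv T_0e_r$ modulo $I_{r-1}$. The product of the $N$ operators $T_0$ is zero. \eop

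\pf{Proof of Theorem C a)} Let $\mathfrak g$ be the kernel of $\dv$ on $\cK$. It is a Lie superalgebra, graded by
$$\mathfrak g_i=\mathfrak g\cap\cK_{i+1}\,,\qquad-1\leq i\leq n+p-1\,.$$
By Lemma 3, $\mathfrak g_0$ consists of vertical classes. By Theorem 3, Lemma 4 applies to the adjoint module, so $\mathfrak g$ is nilpotent. By (\ref{im}), $\mk$ maps $\cH$ into $\mathfrak g$, and its kernel is central. Hence $\cH$ is nilpotent. \eop

\subsection{The case $\iota\geq2$}

\pf{Proof of Theorem C b)} By (\ref{iota}) there are cycles $X,Y$ and a point $u^0\in\Q^p$ at which $\bar X$ and $\bar Y$ are independent. Let $\mathfrak q\subset\Q[u]$ be the ideal of $u^0$. Choose affine functions $a,b\in\mathfrak q$ such that, at $u^0$,
$$\bar Xa=\bar Yb=1\,,\qquad\bar Xb=\bar Ya=0\,.$$
For $g\in\Q[u]$, the bivector $gX\wedge Y$ is a cycle. Its divergence is
$$X_g=X(g)\,Y-Y(g)\,X+gZ\,,\qquad Z=\dv(X\wedge Y)\,.$$
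By (\ref{im}), the class of $X_g$ lies in the ordinary Lie algebra $\mathfrak v=\cK_1\cap{\rm Im}\,\mk$, which is a subquotient of the even part of $\cH$.

If $g\in\mathfrak q^2$, the field $\bar X_g$ vanishes at $u^0$, and $g\bar Z$ does not contribute to its action on $\mathfrak q/\mathfrak q^2$. In this quotient we find
$$\bar X_{a^2}:\ a\mapsto0,\ \ b\mapsto2a\,,\qquad\qquad\bar X_{b^2}:\ a\mapsto-2b,\ \ b\mapsto0\,.$$
The subalgebra of $\mathfrak v$ generated by $X_{a^2}$ and $X_{b^2}$ therefore acts on the plane spanned by $a$ and $b$, with image $\mathfrak{sl}_2(\Q)$. \eop

\section{Examples and proof of Theorem D}

\subsection{Products}

If $M_1$ and $M_2$ are pure of positive dimension, the potential of $M_1\times M_2$ is the sum of their potentials. The two Euler fields are cycles with independent restrictions to $x=0$, so $\iota\geq2$. For instance the string Lie algebra of $S^2\times S^2$ is not solvable, although that of $S^2$ is abelian.

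\subsection{Homogeneous spaces}

\pf{Proof of Theorem D a)} Write $M=G/H$, with $G$ compact and 1-connected and $H$ connected of maximal rank. Then $M$ is a product of such spaces with simple groups. By 7.1 we may assume that $G$ is simple.

Let $S=H^*(BH)$ be the polynomial algebra of invariants of the Weyl group of $H$, and let $S^+$ be its augmentation ideal. Then $H^*(M)=S/I$, where $I$ is generated by the basic invariants $\varphi_1,\dots,\varphi_\ell$ of the Weyl group of $G$. These form a regular sequence, so they give a basis of $I/S^+I$. Choose generators so that $S=\Q[x,z]$ and $I=(z,f)$, with $f_\alpha\in(x)^2\Q[x]$. The $f_\alpha$ define the minimal model of $M$, and they form a basis of
$$T={\rm Ker}\,\big(I/S^+I\to S^+/(S^+)^2\big)\,.$$
As $H^*(M)$ is not monogenic, $\dim T=p\geq2$.

We use polynomial degrees on the Cartan subalgebra. Let $\varphi_\ell$ be the unique basic invariant of highest degree $h$. The matrix with entries $\partial\langle\nabla\varphi_i,\nabla\varphi_j\rangle/\partial\varphi_\ell$ has nonzero constant determinant \cite{SYS}. Hence the coefficient of $\varphi_\ell$ in the linear part of $\langle\nabla\varphi,\nabla\psi\rangle$ is a nondegenerate pairing on the span of the $\varphi_i$. It pairs the degrees $k$ and $h+2-k$.

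Since $\dim T\geq2$, there is a nonzero $\varphi\in T$ of degree $k<h$. Choose a homogeneous $\psi$ which pairs nontrivially with $\varphi$. The derivation $\theta=\langle\nabla\psi,\nabla-\rangle$ preserves $S$ and $I$ and has degree $h-k>0$. Moreover $\theta\varphi\neq0$ in $I/S^+I$. So $\theta$ acts on $T$ by a nonzero nilpotent endomorphism.

Let $\theta'$ be the derivation of $\Q[x]$ obtained by applying $\theta$ and setting $z=0$. Then $\theta'f_\alpha=\sum_\beta c_{\alpha\beta}(x)f_\beta$, where $(c_{\alpha\beta}(0))$ is the matrix of this endomorphism. The field
$$X=\theta'-\sum_{\alpha,\beta}c_{\alpha\beta}\,u_\alpha\frac{\partial}{\partial u_\beta}$$
kills $W$, and $\bar X$ is a nonzero nilpotent linear field. If $\bar X=g\,\bar{\mathcal E}$, then $g$ is a polynomial as in Lemma 3, hence a constant. This is impossible, because $\bar{\mathcal E}$ is diagonal and invertible. Thus $\iota\geq2$, and Theorem C applies. \eop

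\subsection{Linear systems of hypersurfaces}

Let $n\geq2$, and let $f_1,\dots,f_p\in\Q[x_1,\dots,x_n]$ be independent forms of degree $k\geq3$ with no common zero in ${\mathbb P}^{n-1}(\overline\Q)$. With $|x_i|=2$ they define a pure minimal model with finite dimensional cohomology. The elements $x_if_\alpha$ have degree greater than $k$, so $\iota$ is the dimension of the kernel of
$$K^p\longrightarrow\big(K[x]/(\partial W/\partial x_i)\big)_k\,,\qquad b\mapsto\sum b_\alpha f_\alpha\,.$$
The target is the space of infinitesimal deformations, modulo changes of coordinates, of the generic member $W=0$ of the linear system. So $\iota=1$ means that the Kodaira-Spencer map of the system is generically injective.

\vspace{3mm}\pf{Proof of Theorem D b)} Take $p=n+1$ and $k\geq p+2$. Consider the linear map, depending polynomially on $u$,
$$\Phi_u(b,a)=\sum_\alpha b_\alpha f_\alpha+\sum_{i,j}a_{ij}\,x_i\,\partial W/\partial x_j\,,$$
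from a space of dimension $p+n^2$ to the forms of degree $k$. If $\Phi_{(1,0,\dots,0)}$ has rank at least $p+n^2-1$, then the kernel of $\Phi_u$ over $K$ has dimension at most one, and $\iota=1$.

This rank condition is Zariski open in $(f_1,\dots,f_p)$. It holds for
$$f_1=x_1^k+\dots+x_n^k\,,\qquad f_\alpha=x_1^\alpha x_2^{k-\alpha}\quad(2\leq\alpha\leq p)\,,$$
because the image then contains the $n^2+p-1$ distinct monomials $x_ix_j^{k-1}$ and $f_2,\dots,f_p$. Linear independence and the absence of common zeros are also nonempty open conditions. We choose rational forms satisfying all three.

The formal dimension of the model is $(n+1)(2k-1)-n$, which is odd and greater than 4. Its cohomology satisfies Poincar\'e duality \cite[\S38]{FHT}. By Sullivan's realization theorem \cite[Theorem 13.2]{S}, it is the model of a 1-connected closed smooth manifold $M$. By Theorem C, $\cH$ is nilpotent. The Hurewicz map has rank $n$ in degree 2, so $C^n\cH\neq0$ by Theorem B. \eop

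\end{document}
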